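\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[scale=.8]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm d t}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ev}{\mathrm e}
\newcommand{\od}{\mathrm o}
\newcommand{\kmax}{\overline\kappa_{\max}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
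\numberwithin{equation}{section}

\title{A short proof of nonlinear stability for self-consistent\\
Vlasov-Fokker-Planck equations with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gervais and Herda on
well-posedness, regularization and exponential decay near equilibrium for the confined
Vlasov-Fokker-Planck equation with large, singular and non-symmetric interactions. No
hypocoercive functional is constructed. Besides the free energy balance, the linear theory
uses one energy estimate, for the derivative $\beta(t)\nabla_x+\beta'(t)\nabla_v$. A
constant $\beta$ propagates regularity, and a cubic $\beta$ gives both smoothing and decay.
The argument also needs less of the confinement and of the initial datum. For the
Vlasov-Poisson-Fokker-Planck equation in dimension $3$, it covers data in $H^s_xL^2_v$
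with $s>1/6$ instead of $s>1/4$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the self-consistent Vlasov-Fokker-Planck (VFP) equation
\begin{equation}\label{eq:VFP}
\begin{cases}
\partial_tF+v\cdot\nabla_xF-\nabla_x(V+\Psi_F)\cdot\nabla_vF=\nu\nabla_v\cdot(vF+\nabla_vF),\\
\Psi_F=k\ast\int_{\R^d}F\dd v,\qquad F|_{t=0}=F_\ini,
\end{cases}
\end{equation}
for a density $F(t,x,v)$ on $\R^d\times\R^d$, with $d\ge1$ and $\nu>0$. The potential $V$
confines the particles, which interact through the kernel $k$. This kernel may be singular,
like the Coulomb kernel, and it may fail to be even, as in models of particle accelerators.

\paragraph{Steady state and free energy}
Equilibria are Gibbs densities $F_\star=e^{-V_\star(x)}M(v)$, where
$M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. Write $F=F_\star(1+f)$ and
$\psi_f=\Psi_F-\Psi_{F_\star}$. Up to a factor, the quadratic part of the free energy is
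$\EE[f]=\iint f(f+\psi_f)F_\star$. For even $k$, the linearized flow dissipates $\EE$, but
the dissipation only involves $\nabla_vf$. The difficulty is to extract from it both decay
and enough regularity in $x$ to control the force.

\paragraph{State of the art and contributions}
For $k=0$, decay and smoothing are due to H\'erau and Nier \cite{HN}, H\'erau \cite{Herau}
and Villani \cite{Villani}; see \cite{DMS} for the $L^2$ method. Weak Coulomb interactions
were treated by H\'erau and Thomann \cite{HT}. Addala, Dolbeault, Li and Tayeb \cite{ADLT}
handled linearized Coulomb interactions of any size by taking $\EE$ as the squared norm,
and Toshpulatov \cite{Tosh} obtained nonlinear stability in that case. Gervais and Herda
\cite{GH} then proved stability for general kernels and for data with no regularity in
velocity. Theirs is the theorem proved here, and we know of no other proof in this
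generality.

The proof in \cite{GH} uses four Lyapunov functionals: that of \cite{DMS}, which calls for
weighted elliptic estimates on a nonlocal auxiliary operator; an $H^1$ functional with a
cross term and a hierarchy of small parameters; a time-weighted version of the latter; and
the functional of \cite{DMS} applied to a spatial derivative. We replace all four by one
energy estimate (Lemma~\ref{lem:key}), which comes from the identity
\begin{equation}\label{eq:idea}
\big[\,\partial_t+v\cdot\nabla_x\,,\ \beta(t)\nabla_x+\beta'(t)\nabla_v\,\big]=\beta''(t)\nabla_v .
\end{equation}
The right-hand side is the derivative that the free energy dissipates, and $\beta$ is
arbitrary. We apply the vector field to $f+\psi_f$. With $\beta=1$ we propagate
$H^1_xL^2_v$. With $\beta(0)=\beta'(0)=0$ the initial datum drops out, and the gradient at
time $t$ is bounded by the dissipation on $[0,t]$ alone. This is a smoothing estimate. By
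the Poincar\'e inequality, it also shows that a fixed fraction of $\EE$ is lost in each unit
of time. The nonlinear problem is then solved on one bounded time interval, which we iterate.

Several ingredients come from earlier work. The directions $(\beta,\beta')$ and the cubic
polynomials are those of Guillin and Wang \cite{GW}, who use them in a coupling proof of
Bismut formulas and gradient bounds for linear equations. A time-dependent direction of
differentiation also appears, for a prescribed field, in \cite[Section 4.3]{chaos}.
Deducing decay from a lower bound on the time-integrated dissipation is classical in control
theory \cite{Haraux}, and is done for kinetic equations in \cite{AAMN,DHHM}. The energy
$\EE$ and the associated variable $f+\psi_f$ come from \cite{ADLT}; see also
\cite{Tosh,GH}. From \cite{GH} we keep the strategy for the fixed points in
Section~\ref{scn:steady}, the treatment of the nonlinearity as a source in time-weighted
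norms, and the uniqueness argument. Our contribution is to turn \eqref{eq:idea} into an
energy estimate which tolerates an unbounded Hessian, a large singular interaction and a
source, and to derive the whole theorem from it. No result of the works just cited is used
without proof.

\section{Setting and main result}

\subsection{Notations}

For a weight $m$, we set $\|u\|^2_{L^2(m)}=\int|u|^2m$. The squared norms of
$H^1_xL^2_v(m)$ and $L^2_xH^1_v(m)$ are obtained by adding $\|\nabla_xu\|^2_{L^2(m)}$ and
$\|\nabla_vu\|^2_{L^2(m)}$ respectively. Fractional spaces are defined by interpolation. We
write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on $d,\nu$ and on the parameters
$p,q,R_V,\kmax$ below, and $a\simeq b$ for a two-sided bound. The symbol $\lesssim_T$ allows
a further dependence on $T$. The dependence on $d,p,q$ is never displayed.

\subsection{Confining and interaction potentials}

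\begin{assu}\label{assu:V}
The potential $V$ is of class $C^2$ and $\int e^{-V}=1$. For some $R_V\ge1$,
\[
|\nabla^2V|\le R_V(1+|\nabla V|),\qquad
\big\|(1+|\nabla V|^2)e^{-V}\big\|_{L^1\cap L^\infty}\le R_V,
\]
and $\int u^2e^{-V}-(\int ue^{-V})^2\le R_V\int|\nabla u|^2e^{-V}$ for all $u\in H^1(e^{-V})$.
\end{assu}

Let $\KK$, $\KK^\ev$ and $\KK^\od$ be the convolutions by $k$ and by its even and odd parts.
They commute with derivatives, and the adjoint of $\KK$ is $\KK^*=\KK^\ev-\KK^\od$.

\begin{assu}\label{assu:K}
There are $p,q\in[2,\infty]$ with $q>d$, $\theta\in[0,1]$, and nonnegative constants
$\underline\kappa^\ev,\overline\kappa^\ev,\overline\kappa^\od$ with
$\overline\kappa^\ev+\overline\kappa^\od\le\kmax$, such that for all $\rho\in L^1\cap L^2$,
\begin{align}
\|\KK^\alpha\rho\|_{L^p}+\|\nabla\KK^\alpha\rho\|_{L^q}&\le\overline\kappa^\alpha\|\rho\|_{L^1\cap L^2}
&&\text{for }\alpha=\ev,\od,\label{eq:Kbound}\\
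\textstyle\int\rho\,\KK^\ev\rho&\ge-\underline\kappa^\ev\big(\theta\|\rho\|_{L^2}^2+(1-\theta)\|\rho\|_{L^1}^2\big)
&&\text{if }\textstyle\int\rho=0,\label{eq:Klower}\\
\KK\rho&\ge0&&\text{if }\rho\ge0.\label{eq:Kpos}
\end{align}
\end{assu}

As $q>d$, Morrey's inequality turns \eqref{eq:Kbound} into a bound in the space of bounded
H\"older functions:
\begin{equation}\label{eq:Morrey}
\|\KK^\alpha\rho\|_{C_b^{0,1-d/q}}\lesssim\|\rho\|_{L^1\cap L^2},\qquad\alpha=\ev,\od .
\end{equation}

\subsection{Main results}

By a steady state we mean a time-independent classical solution $F\in C^2\cap L^1$ of mass
$1$, with $\int F\dd v\in L^2$ and $\Psi_F\in C^1$. This class contains the smooth, rapidly
decaying solutions considered in \cite{GH}. Time-dependent solutions are understood in the
sense of distributions.

\begin{theo}\label{thm:steady}
Let Assumptions \ref{assu:V} and \ref{assu:K} hold. There is
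$\delta^\ev=\delta^\ev(\kmax,R_V)>0$ such that, if $\underline\kappa^\ev<\delta^\ev$, then
\eqref{eq:VFP} has exactly one steady state. It reads $F_\star=e^{-V_\star}M$, with
$V_\star\in C^2$ and $\|V_\star-V\|_{W^{2,\infty}}\le C(\kmax,R_V)$.
\end{theo}

\begin{theo}\label{thm:main}
Let the hypotheses of Theorem~\ref{thm:steady} hold. There are $\delta^\od,\lambda>0$,
depending only on $\kmax,R_V,\nu$, with the following property. If
$\overline\kappa^\od<\delta^\od$ and
\begin{equation}\label{eq:s}
s\in[0,1],\qquad s>\frac dq-\frac13,
\end{equation}
then there are $R,C>0$ such that, for every $F_\ini$ of mass $1$ with
$\varepsilon:=\|F_\ini-F_\star\|_{H^s_xL^2_v(F_\star^{-1})}<R$, equation \eqref{eq:VFP} has a
solution $F\in\CC([0,\infty);H^s_xL^2_v(F_\star^{-1}))$ with
$\nabla_x\Psi_F\in L^2_{t,\mathrm{loc}}L^\infty_x$. It is the only solution in this class, and
\begin{align}
\|F(t)-F_\star\|_{H^s_xL^2_v(F_\star^{-1})}&\le C\varepsilon\,e^{-\lambda t},\label{eq:main1}\\
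\|F(t)-F_\star\|_{H^1_xL^2_v(F_\star^{-1})}&\le C\varepsilon\,\big(1+t^{-\frac32(1-s)}\big)e^{-\lambda t},\label{eq:main2}\\
\|F(t)-F_\star\|_{L^2_xH^{1-s}_v(F_\star^{-1})}&\le C\varepsilon\,\big(1+t^{-\frac12(1-s)}\big)e^{-\lambda t}.\label{eq:main3}
\end{align}
The map $F_\ini\mapsto F(t)$ is Lipschitz for the $H^s_xL^2_v(F_\star^{-1})$ norm, with
constant $Ce^{-\lambda t}$.
\end{theo}

\begin{rem}
Theorem~\ref{thm:main} contains the stability theorem of \cite{GH}. There one assumes
$s>\frac32(\frac dq-\frac13)$, which implies \eqref{eq:s} for $s\in[0,1]$. One also assumes
$|\nabla^2V|\le\eta|\nabla V|+C_\eta$ for every $\eta>0$, whereas one value of $\eta$ is
enough here. As in \cite{GH}, the constant $\overline\kappa^\ev$ may be arbitrarily large.
\end{rem}

\begin{exam}[Repulsive Coulomb kernel]
Let $d=3$ and $k=I/|x|$ with any $I>0$. Since $k\in L^2+L^\infty$ and $\widehat k\ge0$, the
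Hardy-Littlewood-Sobolev inequality gives Assumption~\ref{assu:K} with $p=\infty$, $q=6$ and
$\underline\kappa^\ev=\overline\kappa^\od=0$. Thus Theorem~\ref{thm:main} applies for
$\frac16<s\le1$.
\end{exam}

\subsection{Outline}

Section~\ref{scn:steady} deals with the steady state. Section~\ref{scn:linear} contains the
linear theory, whose core is Section~\ref{scn:key}. Theorem~\ref{thm:main} is proved in
Section~\ref{scn:nonlinear}.

\section{Existence, uniqueness and regularity of the steady state}\label{scn:steady}

\subsection{Proof of Theorem~\ref{thm:steady}}

By \eqref{eq:Morrey}, we have $\|\KK^*e^{-V}\|_{L^\infty}\le\zeta$ for some
$\zeta=\zeta(\kmax,R_V)$. Set
\[
\delta^\ev=\frac{e^{-\zeta}}{2R_V},\qquad
\TT(\rho)=\frac{e^{-V-\KK\rho}}{\int e^{-V-\KK\rho}},\qquad
\mathcal P=\Big\{\rho:\ 0\le\rho\le e^{\zeta-V},\ \int\rho=1\Big\}.
\]

\step{1}{Existence of a fixed point}
If $\rho\in L^2$ is a probability density, Jensen's inequality gives
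$\int e^{-V-\KK\rho}\ge\exp(-\int\rho\,\KK^*e^{-V})\ge e^{-\zeta}$. Hence
$\TT(\rho)\in\mathcal P$ by \eqref{eq:Kpos}. The set $\mathcal P$ is nonempty, convex, closed
and bounded in $L^1\cap L^2$, and $\TT$ is continuous on it by \eqref{eq:Morrey}. For any
sequence $\rho_n\in\mathcal P$, Ascoli's theorem and \eqref{eq:Morrey} give a subsequence
along which $\KK\rho_n$ converges pointwise and boundedly. Along it, $\TT(\rho_n)$ converges
in $L^1\cap L^2$ by dominated convergence. Schauder's theorem provides a fixed point
$\rho_\star=e^{-V_\star}\in\mathcal P$.

\step{2}{Uniqueness of the fixed point}
Both $\|w\|_{L^1}^2$ and $\|w\|_{L^2}^2$ are at most $R_V\int w^2e^V$. So \eqref{eq:Klower}
and $\underline\kappa^\ev<\delta^\ev$ imply
\begin{equation}\label{eq:convex}
-\int w\,\KK w\le\frac12\int w^2e^{V-\zeta}\qquad\text{for }w\in L^2(e^V)\text{ with }\int w=0 .
\end{equation}
If $w=\rho_1-\rho_0$ is the difference of two fixed points, then
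\[
-\int w\,\KK w=\int w\log\frac{\rho_1}{\rho_0}\ge\int\frac{w^2}{\max(\rho_0,\rho_1)}\ge\int w^2e^{V-\zeta},
\]
and therefore $w=0$.

\step{3}{Regularity}
The function $V_\star-V$ differs from $\Psi=\KK\rho_\star\in L^\infty$ by a constant in
$[-\zeta,0]$. As $q\ge2$, multiplication by $e^{-V}$ maps $L^q$ to $L^1\cap L^2$. Thus
$|\nabla\rho_\star|\lesssim(|\nabla V|+|\nabla\Psi|)e^{-V}$ is bounded in $L^1\cap L^2$. By
\eqref{eq:Morrey} and \eqref{eq:Kbound}, $\nabla\Psi=\KK\nabla\rho_\star$ is bounded in
$L^\infty$ and $\nabla^2\Psi$ in $L^q$. In turn,
$|\nabla^2\rho_\star|\lesssim(1+|\nabla V|^2+|\nabla^2\Psi|)e^{-V}$ is bounded in
$L^1\cap L^2$, so $\nabla^2\Psi=\KK\nabla^2\rho_\star$ is bounded and continuous. These bounds
depend only on $\kmax$ and $R_V$, and $F_\star=\rho_\star M$ is a steady state.

\step{4}{Every steady state comes from a fixed point}
Let $F$ be a steady state, and set $W=V+\Psi_F+|v|^2/2$, $u=Fe^W$ and
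$L=-\Delta_v+v\cdot\nabla_v$. Since $e^{-V}$ is Lipschitz and integrable, $W\to+\infty$ at
infinity. With $\Phi(u)=\sqrt{1+u^2}$, the equation gives
\[
(v\cdot\nabla_x-\nabla_xW\cdot\nabla_v+\nu L)\,\Phi(u)=-\nu\,\Phi''(u)|\nabla_vu|^2 .
\]
Let $\chi_n=\chi(W/n)$, where $0\le\chi\in C_c^\infty(\R)$ equals $1$ near $0$. We integrate
against $\chi_ne^{-W}$. The transport term vanishes, and
\[
\iint\chi_n\Phi''(u)|\nabla_vu|^2e^{-W}=-\iint\Phi(u)e^{-W}L\chi_n,\qquad
L\chi_n=\frac{|v|^2-d}{n}\chi'\Big(\frac Wn\Big)-\frac{|v|^2}{n^2}\chi''\Big(\frac Wn\Big).
\]
The functions $L\chi_n$ are uniformly bounded and tend to $0$ pointwise, while
$\Phi(u)e^{-W}\le e^{-W}+|F|$ is integrable. Hence $\nabla_vu=0$. The equation reduces to
$v\cdot\nabla_xu=0$, so $u$ is constant. This means that $F=\rho M$ with $\rho=\TT(\rho)$, and
$F=F_\star$ by Steps 1 and 2.\qed

\subsection{Functional inequalities related to the steady state}

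From now on $\underline\kappa^\ev<\delta^\ev$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for
the norm and inner product of $X^0=L^2(F_\star)$, and call $\la u,1\ra$ the mean of $u$. In
$X^0$, the adjoints of the gradients are $\nabla_x^*=-\nabla_x+\nabla V_\star$ and
$\nabla_v^*=-\nabla_v+v$. We set
\[
X^1=H^1_xL^2_v(F_\star),\qquad Y=L^2_xH^1_v(F_\star),\qquad H^1=X^1\cap Y .
\]
The norm of $X^1$ is denoted by $\|\cdot\|_1$, and $Y'\supset X^0$ is the dual of $Y$. By
truncation and mollification, $C_c^\infty$ is dense in all these spaces. The next lemma is
standard; compare \cite[Lemma A.24]{Villani}.

\begin{lem}\label{lem:ineq}
We have $\|u-\la u,1\ra\|\lesssim\|\nabla_xu\|+\|\nabla_vu\|$, as well as
\begin{equation}\label{eq:weights}
\|u\nabla V_\star\|+\|u\nabla^2V_\star\|\lesssim\|u\|_1\simeq\|u\|+\|\nabla_x^*u\|,\qquad
\|uv\|\lesssim\|u\|_Y\simeq\|u\|+\|\nabla_v^*u\| .
\end{equation}
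By duality, $\nabla_v$ and $\nabla_v^*$ are bounded from $X^0$ to $Y'$.
\end{lem}

\begin{proof}
The Poincar\'e inequality holds for $e^{-V}M$ by tensorization, hence for
$F_\star\simeq e^{-V}M$. Next, Theorem~\ref{thm:steady} gives
$|\nabla^2V_\star|\lesssim1+|\nabla V_\star|$. For $u\in C_c^\infty$ we have
$u\nabla V_\star=\nabla_xu+\nabla_x^*u$ and
$\|\nabla_x^*u\|^2-\|\nabla_xu\|^2=\la u\Delta V_\star,u\ra$. Therefore
\[
\|u\nabla V_\star\|^2\le4\min\big(\|\nabla_xu\|^2,\|\nabla_x^*u\|^2\big)+C\|u\|\big(\|u\|+\|u\nabla V_\star\|\big).
\]
Young's inequality, and density for either norm, give the first half of \eqref{eq:weights}.
For the second half, replace $V_\star$ by $|v|^2/2$.
\end{proof}

Let $A\ge1$ be the self-adjoint operator on $X^0$ with domain $X^1$ and $\|Au\|=\|u\|_1$. For
$r\in[0,1]$, the interpolation space $X^r=H^r_xL^2_v(F_\star)$ is the domain of $A^r$, and we
set $\|u\|_r=\|A^ru\|$. We use the interpolation theorem for scales of this type
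\cite[Chapter 1]{LM}: a linear map between two of them, with norms $M_0$ and $M_1$ at the
indices $0$ and $1$, has norm at most $M_0^{1-r}M_1^r$ at the index $r$. Since
$\nabla(F_\star u)=-F_\star\nabla^*u$, interpolation and \eqref{eq:weights} give
\begin{equation}\label{eq:dictionary}
\|F_\star u\|_{H^r_xL^2_v(F_\star^{-1})}\simeq\|u\|_r,\qquad
\|F_\star u\|_{L^2_xH^r_v(F_\star^{-1})}\lesssim\|u\|^{1-r}\|u\|_Y^r .
\end{equation}

\section{Linearized VFP}\label{scn:linear}

Set $\rho_f=\int fF_\star\dd v$, $j_f=\int vfF_\star\dd v$, $\psi_f=\KK\rho_f$ and
$\psi_f^\alpha=\KK^\alpha\rho_f$. For $F=F_\star(1+f)$, equation \eqref{eq:VFP} becomes
\begin{equation}\label{eq:lin}
\partial_tf+\Lambda(f+\psi_f)=\nabla_v^*\cdot\varphi,\qquad f(0)=f_\ini,\qquad
\Lambda=v\cdot\nabla_x-\nabla V_\star\cdot\nabla_v+\nu\nabla_v^*\cdot\nabla_v,
\end{equation}
where $f_\ini$ has mean zero and $\varphi=-f\nabla\psi_f$. Throughout this section $\varphi$ is
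instead a given vector field. Note that $\Lambda\psi_f=v\cdot\nabla\psi_f=\nabla_v^*\cdot\nabla\psi_f$,
and that
\begin{equation}\label{eq:comm}
[\nabla_v,\Lambda]=\nabla_x+\nu\nabla_v,\qquad[\nabla_x,\Lambda]=-\nabla^2V_\star\nabla_v .
\end{equation}

\subsection{Preliminary properties}

\begin{lem}\label{lem:field}
The potentials satisfy
\begin{equation}\label{eq:field}
\begin{gathered}
\|\psi_u\|_{L^\infty}+\|\nabla\psi_u\|_{L^q}\lesssim\|u\|,\qquad
\|\nabla\psi_u^\od\|_{L^q}\lesssim\overline\kappa^\od\|u\|,\\
\|\nabla^2\psi_u\|_{L^q}+\|\nabla\KK(\nabla\cdot j_u)\|_{L^q}\lesssim\|u\|_1,
\end{gathered}
\end{equation}
and the same bounds hold with $\|\cdot\|$ on the left. If $u$ has mean zero, then
$\EE[u]=\la u,u+\psi_u\ra$ satisfies
\begin{equation}\label{eq:coercive}
\tfrac12\|u\|^2\le\EE[u]\lesssim\|u\|^2,\qquad\text{and}\qquad
\|u\|_1\lesssim\|\nabla_x(u+\psi_u)\|+\|\nabla_vu\| .
\end{equation}
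\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, $\int\rho_u^2/\rho_\star\le\|u\|^2$ and
$\int|j_u|^2/\rho_\star\le d\|u\|^2$. As $\rho_\star\in L^1\cap L^\infty$, this bounds $\rho_u$
and $j_u$ in $L^1\cap L^2$. Moreover $\partial_i\rho_u=-\rho_{\partial_{x_i}^*u}$, and likewise
for $j_u$. So \eqref{eq:field} follows from \eqref{eq:Kbound}, \eqref{eq:Morrey} and
\eqref{eq:weights}. H\"older's inequality gives $\|w\|\lesssim\|w\|_{L^q}$ for functions of $x$
alone.

The lower bound on $\EE$ is \eqref{eq:convex} with $w=\rho_u$, because
$e^{V-\zeta}\le1/\rho_\star$. For $h=u+\psi_u$, it gives
\[
\tfrac12\|u\|^2\le\big\la u,h-\la h,1\ra\big\ra\lesssim\|u\|\big(\|\nabla_xh\|+\|\nabla_vu\|\big).
\]
Finally, $\|\nabla_xu\|\le\|\nabla_xh\|+C\|u\|$.
\end{proof}

The next lemma serves only to justify our computations. It is a Galerkin construction in the
spirit of Nelson's commutator theorem. Let $D$ be the space with norm
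$\|u\|_D=\|u\|_{H^1}+\|\nabla_vu\|_{H^1}$, in which $C_c^\infty$ is dense. By
\eqref{eq:weights},
\begin{equation}\label{eq:Lambda}
\|\Lambda u\|\lesssim\|u\|_D,\qquad\la\Lambda u,u\ra=\nu\|\nabla_vu\|^2,\qquad\la\Lambda u,1\ra=0
\qquad\text{for }u\in D .
\end{equation}
On a time interval $[0,T]$, we call $u$ \emph{regular} if $u\in L^\infty_tH^1\cap L^2_tD$ and
$\partial_tu\in L^2_tX^0$.

\begin{lem}\label{lem:Cauchy}
Let $u_\ini\in X^0$ and $G\in L^2_tY'$. The problem $(\partial_t+\Lambda)u=G$, $u(0)=u_\ini$ has
a unique distributional solution in $L^2_tX^0$. It belongs to $\CC_tX^0\cap L^2_tY$ and
\begin{equation}\label{eq:energy}
\frac12\ddt\|u\|^2+\nu\|\nabla_vu\|^2=\la G,u\ra .
\end{equation}
Likewise, for $f_\ini\in X^0$ and $\varphi\in L^2_tX^0$, problem \eqref{eq:lin} has a unique
solution in $L^2_tX^0$. It depends continuously on the data in $\CC_tX^0\cap L^2_tY$, its mean
is constant, and it is regular if $f_\ini\in H^1$ and $\varphi\in C_c^\infty$.
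\end{lem}

\begin{proof}
\step{1}{Regular solutions}
Let $P=1+\nabla_x^*\cdot\nabla_x+\nabla_v^*\cdot\nabla_v$ be the self-adjoint operator
associated with the $H^1$ norm. The space $C_c^\infty$ is a core for $P$. Indeed, for $u$ in the
domain and a standard cut-off $\chi_n=\chi(\cdot/n)$, \eqref{eq:weights} gives
$\|[P,\chi_n]u\|\lesssim\|u\|_{H^1}/n$. The compactly supported function $\chi_nu$ has its
Laplacian in $L^2$, so it lies in $H^2$ and can be mollified.

For $u\in C_c^\infty$, \eqref{eq:comm} and \eqref{eq:weights} give
\begin{equation}\label{eq:Garding}
\la\Lambda u,Pu\ra=\nu\|\nabla_vu\|_{H^1}^2+\la\nabla_xu+\nu\nabla_vu,\nabla_vu\ra-\la\nabla^2V_\star\nabla_vu,\nabla_xu\ra
\ge\frac\nu4\|u\|_D^2-C\|u\|_{H^1}^2 .
\end{equation}
Together with \eqref{eq:Lambda}, this shows $\|u\|_D\lesssim\|Pu\|$. So \eqref{eq:Garding} extends
to the domain of $P$, and $\Lambda Q_n$ is bounded for $Q_n=\mathbf 1_{[1,n]}(P)$. Given
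$u_\ini\in H^1$ and $G\in L^2_tH^1$, we solve the linear differential equation
$u_n'+Q_n\Lambda u_n=Q_nG$, $u_n(0)=Q_nu_\ini$, in the range of $Q_n$. Testing with $Pu_n$ yields
\begin{equation}\label{eq:Galerkin}
\|u_n(t)\|_{H^1}^2+\int_0^t\|u_n\|_D^2\lesssim_T\|u_\ini\|_{H^1}^2+\int_0^t\|G\|_{H^1}^2 .
\end{equation}
A weak limit is a regular solution obeying the same bound.

\step{2}{General data and uniqueness}
Regular solutions satisfy \eqref{eq:energy} by \eqref{eq:Lambda}, and thus
\begin{equation}\label{eq:L2}
\|u(t)\|^2+\int_0^t\|u\|_Y^2\lesssim_T\|u_\ini\|^2+\int_0^t\|G\|_{Y'}^2 .
\end{equation}
Existence, \eqref{eq:energy} and \eqref{eq:L2} follow for general data by density. Let now
$u\in L^2_tX^0$ be a solution with zero data. Then $\int_0^T\la u,(-\partial_t+\Lambda^*)w\ra=0$
for all test functions $w$ vanishing at $T$. By density in $L^2_tD\cap H^1_tX^0$, this holds for
all regular $w$ with $w(T)=0$. The change of variables $(t,v)\mapsto(T-t,-v)$ turns
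$-\partial_t+\Lambda^*$ into $\partial_t+\Lambda$. By Step 1, $(-\partial_t+\Lambda^*)w$ can thus
be any element of $L^2_tH^1$, and $u=0$.

\step{3}{The interaction term}
By \eqref{eq:field}, the map $f\mapsto v\cdot\nabla\psi_f$ is bounded on $X^0$ and on $H^1$. The
claims on \eqref{eq:lin} follow from \eqref{eq:Galerkin} and \eqref{eq:L2} by Picard iteration
and Gronwall's lemma. The mean is conserved by \eqref{eq:Lambda} and density.
\end{proof}

\subsection{The linearized free energy}

\begin{lem}\label{lem:free}
There is $C_0=C_0(\kmax,R_V,\nu)$ such that the mean-zero solutions of \eqref{eq:lin} satisfy
\begin{equation}\label{eq:free}
\EE[f(t)]+\nu\int_0^t\|\nabla_vf\|^2\le e^{C_0(\overline\kappa^\od)^2t}\Big(\EE[f_\ini]+\frac2\nu\int_0^t\|\varphi\|^2\Big).
\end{equation}
\end{lem}

\begin{proof}
By density we may assume that $f$ is regular. We write \eqref{eq:lin} as
$\partial_tf+\Lambda(f+\psi_f^\ev)=\nabla_v^*\cdot(\varphi-\nabla\psi_f^\od)$ and test it with
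$f+\psi_f^\ev$. Since $\KK^\ev$ is symmetric and $\EE[f]=\la f,f+\psi_f^\ev\ra$, we get
\[
\ddt\EE[f]+2\nu\|\nabla_vf\|^2=2\la\varphi-\nabla\psi_f^\od,\nabla_vf\ra
\le\nu\|\nabla_vf\|^2+\frac2\nu\|\varphi\|^2+C_0(\overline\kappa^\od)^2\EE[f]
\]
by Lemma~\ref{lem:field}. Gronwall's lemma gives \eqref{eq:free}.
\end{proof}

\subsection{The derivative estimate}\label{scn:key}

\begin{lem}\label{lem:key}
Let $f$ solve \eqref{eq:lin} with $f_\ini\in H^1$ and $\varphi\in C_c^\infty$. For
$\beta\in C^2([0,t])$, set
\[
h=f+\psi_f,\qquad Z=\beta\,\nabla_xh+\beta'\,\nabla_vh,\qquad a=\beta''-\nu\beta' .
\]
Then $Z\in\CC([0,t];X^0)$ and
\begin{equation}\label{eq:key}
\|Z(t)\|^2\lesssim e^{\int_0^t(2\nu+a^2)}\bigg(\|Z(0)\|^2
+\int_0^t\Big(\|\nabla_vf\|^2+\beta^2\|f\|_1^2+\beta^2\|\varphi\|_1^2+(\beta')^2\|\varphi\|_Y^2\Big)\bigg).
\end{equation}
\end{lem}

\begin{proof}
Integrating \eqref{eq:lin} against $F_\star\dd v$ gives $\partial_t\rho_f+\nabla\cdot j_f=0$. Hence
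\[
(\partial_t+\Lambda)h=\nabla_v^*\cdot\varphi-\KK(\nabla\cdot j_f).
\]
We differentiate this equation, using \eqref{eq:comm} and $\nabla_vh=\nabla_vf$:
\begin{align*}
(\partial_t+\Lambda)\nabla_xh&=G_x,&
G_x&:=\nabla^2V_\star\nabla_vf-\nabla\KK(\nabla\cdot j_f)+\nabla_x(\nabla_v^*\cdot\varphi),\\
(\partial_t+\Lambda)\nabla_vh&=-\nabla_xh-\nu\nabla_vf+G_v,&
G_v&:=\nabla_v(\nabla_v^*\cdot\varphi).
\end{align*}
In the equation for $Z$, the two terms $\pm\beta'\nabla_xh$ cancel, and we are left with
\[
(\partial_t+\Lambda)Z=a\,\nabla_vf+G,\qquad G:=\beta G_x+\beta'G_v .
\]
The Hessian term is a velocity divergence, $\nabla^2V_\star\nabla_vf=\nabla_v\cdot(f\nabla^2V_\star)$,
and $\nabla_x$ commutes with $\nabla_v^*$. Lemmas \ref{lem:ineq} and \ref{lem:field} therefore give
\[
\|G_x\|_{Y'}\lesssim\|f\|_1+\|\varphi\|_1,\qquad\|G_v\|_{Y'}\lesssim\|\varphi\|_Y .
\]
As $f$ is regular, $Z$ is bounded in $X^0$ and continuous in time as a distribution. So
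Lemma~\ref{lem:Cauchy} applies to each component of $Z$. From \eqref{eq:energy} and
$\la G,Z\ra\le\nu\|Z\|_Y^2+\frac1{4\nu}\|G\|_{Y'}^2$ we obtain
\[
\ddt\|Z\|^2\le(2\nu+a^2)\|Z\|^2+\|\nabla_vf\|^2+\frac1{2\nu}\|G\|_{Y'}^2,
\]
and \eqref{eq:key} follows from Gronwall's lemma.
\end{proof}

\begin{prop}[Propagation and smoothing]\label{prop:linear}
Let $f$ solve \eqref{eq:lin} on $[0,T]$, with $f_\ini\in X^0$ of mean zero and
$\varphi\in L^2_tX^0$. For $t\in(0,T]$ and $r\in[0,1]$,
\begin{align}
\|f(t)\|_r^2&\lesssim_T\|f_\ini\|_r^2+\int_0^t\|\varphi\|_r^2\dd\tau,\label{eq:prop}\\
t^3\|f(t)\|_1^2+t\|\nabla_vf(t)\|^2&\lesssim_T\int_0^t\Big(\|\nabla_vf\|^2+\tau^3\|\varphi\|_1^2+\tau\|\varphi\|_Y^2\Big)\dd\tau.\label{eq:smooth}
\end{align}
Moreover $f\in\CC_tX^r$ if $f_\ini\in X^r$ and $\varphi\in L^2_tX^r$.
\end{prop}

\begin{proof}
By density and lower semicontinuity of the norms, we may take $f_\ini\in H^1$ and
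$\varphi\in C_c^\infty$.

\step{1}{Constant $\beta$}
For $r=0$, \eqref{eq:prop} follows from \eqref{eq:free}. For $r=1$ we take $\beta=1$, so that
$\|f\|_1\simeq\|f\|+\|Z\|$. Adding \eqref{eq:key} and \eqref{eq:free} gives
\[
\|f(t)\|_1^2\lesssim_T\|f_\ini\|_1^2+\int_0^t\big(\|f\|_1^2+\|\varphi\|_1^2\big),
\]
and Gronwall's lemma applies. For $0<r<1$ we interpolate the linear map
$(u,\varphi)\mapsto f(t)$, where $f_\ini=u-\la u,1\ra$. Since $Z$ is continuous, $f\in\CC_tX^1$.
Continuity in $X^r$ for general data then follows from \eqref{eq:prop}.

\step{2}{Cubic $\beta$}
Fix $t$ and take $\beta(\tau)=t^{3/2}b(\tau/t)$, first with $b(y)=3y^2-2y^3$ and then with
$b(y)=y^3-y^2$. In both cases $Z(0)=0$ and
\[
|\beta(\tau)|\le3\tau^{3/2},\qquad|\beta'(\tau)|\le6\tau^{1/2},\qquad|\beta''(\tau)|\le6t^{-1/2},
\qquad\text{so that}\quad\int_0^ta^2\lesssim_T1 .
\]
The first choice gives $Z(t)=t^{3/2}\nabla_xh(t)$, and the second gives
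$Z(t)=t^{1/2}\nabla_vf(t)$. Let $\ell(t)$ and $I(t)$ be the left and right sides of
\eqref{eq:smooth}. By \eqref{eq:coercive} and \eqref{eq:key},
\[
\ell(t)\lesssim_Tt^3\|\nabla_xh(t)\|^2+t\|\nabla_vf(t)\|^2\lesssim_TI(t)+\int_0^t\ell(\tau)\dd\tau .
\]
This holds for all $t\le T$, and $I$ is nondecreasing. Gronwall's lemma gives \eqref{eq:smooth}.
\end{proof}

\subsection{Exponential decay}

Let $S(t)$ be the semigroup of \eqref{eq:lin} with $\varphi=0$, acting on mean-zero functions.
Its decay follows from the absence of $f_\ini$ in \eqref{eq:smooth}. This is the only place where
$\overline\kappa^\od$ has to be small.

\begin{prop}\label{prop:decay}
There are $\delta^\od>0$ and $T_0\ge1$, depending only on $\kmax,R_V,\nu$, such that if
$\overline\kappa^\od<\delta^\od$, then $\|S(T_0)u\|_1\le\frac14\|u\|$ for all $u\in X^0$ of mean
zero.
\end{prop}

\begin{proof}
Let $f(t)=S(t)u$. By \eqref{eq:smooth} with $t=T=1$, there is $c=c(\kmax,R_V,\nu)>0$ such that
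$c\,\EE[f(1)]\le\nu\int_0^1\|\nabla_vf\|^2$. Inserting this in \eqref{eq:free} gives
\[
(1+c)\,\EE[f(1)]\le e^{C_0(\overline\kappa^\od)^2}\EE[u].
\]
Define $\delta^\od$ by $e^{C_0(\delta^\od)^2}=\sqrt{1+c}$. Then
$\EE[f(n)]\le(1+c)^{-n/2}\EE[u]$ for all integers $n\ge0$. Using \eqref{eq:smooth} and
\eqref{eq:free} on $[n,n+1]$, we find
$\|f(n+1)\|_1\lesssim\|f(n)\|\lesssim(1+c)^{-n/4}\|u\|$. Take $T_0=n+1$ with $n$ large.
\end{proof}

\section{Non-linear VFP}\label{scn:nonlinear}

\subsection{Functional setting}

We assume the hypotheses of Theorem~\ref{thm:main} and work on $[0,T]$ with $T=2T_0$. Constants
may now depend on $s$ too. For $t>0$, define
\[
N_t(u)=\|u\|_s+t^{\frac32(1-s)}\|u\|_1+t^{\frac12}\|u\|_Y .
\]
Let $\XX$ be the Banach space of mean-zero $f\in\CC([0,T];X^s)$ with
$\|f\|_\XX:=\sup_{0<t\le T}N_t(f(t))<\infty$.

\begin{lem}\label{lem:linear}
The mean-zero solutions of \eqref{eq:lin} satisfy
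$\|f\|_\XX^2\lesssim\|f_\ini\|_s^2+\int_0^TN_t(\varphi(t))^2\dd t$.
\end{lem}

\begin{proof}
The first term of $N_t(f(t))$ is controlled by \eqref{eq:prop}, and the third by
\eqref{eq:smooth} and \eqref{eq:free}. The same estimates give $\|S(t)u\|_1\lesssim\|u\|_1$ and
$\|S(t)u\|_1\lesssim t^{-3/2}\|u\|$, hence $\|S(t)u\|_1\lesssim t^{-\frac32(1-s)}\|u\|_s$ by
interpolation. Now $f(t)-S(t/2)f(t/2)$ is the value at time $t$ of the solution with source
$\varphi$ that vanishes at time $t/2$. By \eqref{eq:prop} with $r=1$,
\[
t^{3(1-s)}\|f(t)\|_1^2\lesssim\|f(t/2)\|_s^2+\int_{t/2}^t\tau^{3(1-s)}\|\varphi\|_1^2\dd\tau ,
\]
which controls the second term.
\end{proof}

\subsection{Nonlinear estimates}

Set $B(f,g)=-f\nabla\psi_g$ and $\gamma=d/q<1$. By \eqref{eq:s}, we can fix
$\sigma\in(\gamma,1]$ with $s\le\sigma<s+\frac13$. Interpolating between $X^s$ and $X^1$ gives
\begin{equation}\label{eq:sigma}
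\|u\|_\sigma\le\omega(t)N_t(u),\qquad\text{where }\omega(t):=t^{-\frac32(\sigma-s)}\text{ belongs to }L^2(0,T).
\end{equation}

\begin{lem}\label{lem:product}
We have $\|\nabla\psi_g\|_{L^\infty}\lesssim\|g\|_\sigma$ and
$\|B(f,g)\|\lesssim\|f\|_\sigma\|g\|$. Moreover,
\begin{equation}\label{eq:bilinear}
N_t(B(f,g))\lesssim\omega(t)\,N_t(f)\,N_t(g).
\end{equation}
\end{lem}

\begin{proof}
\step{1}{Integer orders}
Let $\frac1m=\frac12-\frac1q$. We use the Gagliardo-Nirenberg inequalities on $\R^d$,
\[
\|w\|_{L^\infty}\lesssim\|w\|_{L^q}^{1-\gamma}\|\nabla w\|_{L^q}^\gamma,\qquad
\|w\|_{L^m}\lesssim\|w\|_{L^2}^{1-\gamma}\|\nabla w\|_{L^2}^\gamma ,
\]
with $w=\nabla\psi_u$ and $w=\|uF_\star^{1/2}\|_{L^2_v}$ respectively. In the second case,
$\|\nabla w\|_{L^2}\le\|\nabla_xu-\frac12u\nabla V_\star\|$. By \eqref{eq:field} and
\eqref{eq:weights},
\[
[u]:=\|\nabla\psi_u\|_{L^\infty}+\|uF_\star^{1/2}\|_{L^m_xL^2_v}\lesssim\|u\|^{1-\gamma}\|u\|_1^\gamma .
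\]
Summing over the pieces $\mathbf 1_{[2^j,2^{j+1})}(A)u$ gives
$[u]\lesssim\sum_{j\ge0}2^{j(\gamma-\sigma)}\|u\|_\sigma\lesssim\|u\|_\sigma$. H\"older's
inequality, Leibniz's rule and \eqref{eq:field} now yield
\begin{equation}\label{eq:B}
\begin{gathered}
\|B(f,g)\|\lesssim\min\big(\|f\|\|g\|_\sigma,\ \|f\|_\sigma\|g\|\big),\qquad
\|B(f,g)\|_Y\lesssim\|f\|_Y\|g\|_\sigma,\\
\|B(f,g)\|_1\lesssim\|f\|_1\|g\|_\sigma+\|f\|_\sigma\|g\|_1 .
\end{gathered}
\end{equation}

\step{2}{Fractional order}
Let $0<s<1$. We use the splitting of real interpolation. For real $n>0$, write
$u^\flat=\mathbf 1_{(0,n]}(A)u$ and $u^\sharp=u-u^\flat$. By the spectral theorem, the norm
$J_n(u)=\|\min(1,A/n)u\|$ satisfies
\[
J_n(u)\le\min\Big(\|u\|,\frac{\|u\|_1}n\Big),\qquad
J_n(u)^2=\|u^\sharp\|^2+\frac{\|u^\flat\|_1^2}{n^2},\qquad
\int_0^\infty J_n(u)^2\,n^{2s-1}\dd n=\frac{\|u\|_s^2}{2s(1-s)} .
\]
Spectral projections do not increase $\|\cdot\|_\sigma$, so \eqref{eq:B} gives
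\[
J_n(B(f,g))\le\|B(f^\sharp,g)\|+\|B(f^\flat,g^\sharp)\|+\frac1n\|B(f^\flat,g^\flat)\|_1
\lesssim J_n(f)\|g\|_\sigma+\|f\|_\sigma J_n(g).
\]
Squaring and integrating in $n$, we get
$\|B(f,g)\|_s\lesssim\|f\|_s\|g\|_\sigma+\|f\|_\sigma\|g\|_s$. For $s=0,1$, this bound is part of
\eqref{eq:B}. In all cases $N_t(B(f,g))\lesssim N_t(f)\|g\|_\sigma+\|f\|_\sigma N_t(g)$, and
\eqref{eq:bilinear} follows from \eqref{eq:sigma}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We solve \eqref{eq:lin} with $\varphi=B(f,f)$, and return to $F=F_\star(1+f)$ through
\eqref{eq:dictionary}, which changes $R$ and $C$ by fixed factors. Since
$\nabla\Psi_{F_\star}$ is bounded, the condition on $\nabla_x\Psi_F$ is equivalent to
$\nabla\psi_f\in L^2_{t,\mathrm{loc}}L^\infty_x$.

\step{1}{Uniqueness}
On a bounded time interval, let $f,g\in\CC_tX^0$ be solutions with the same datum, such that
$f\in L^2_tX^\sigma$ and $\nabla\psi_g\in L^2_tL^\infty_x$. Then $w=g-f$ solves \eqref{eq:lin}
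with zero datum and $\varphi=B(w,g)+B(f,w)\in L^2_tX^0$. By \eqref{eq:prop} and
Lemma~\ref{lem:product},
\[
\|w(t)\|^2\le C\int_0^t\big(\|\nabla\psi_g\|_{L^\infty}^2+\|f\|_\sigma^2\big)\|w\|^2\dd\tau ,
\]
so $w=0$ by Gronwall's lemma. Elements of $\XX$ satisfy both integrability conditions, by
\eqref{eq:sigma} and Lemma~\ref{lem:product}.

\step{2}{Existence on $[0,2T_0]$}
Let $\Gamma(f,g)$ be the solution of \eqref{eq:lin} with zero datum and $\varphi=B(f,g)$. Since
$\omega\in L^2(0,T)$, Lemmas \ref{lem:linear} and \ref{lem:product} provide $C_1\ge1$ such that
\[
\|S(\cdot)f_\ini\|_\XX\le C_1\|f_\ini\|_s,\qquad\|\Gamma(f,g)\|_\XX\le C_1\|f\|_\XX\|g\|_\XX .
\]
Let $R=1/(32C_1^3)$ and $\|f_\ini\|_s\le R$. On the ball $\|f\|_\XX\le2C_1R$, the map
$f\mapsto\Gamma(f,f)$ vanishes at $0$ and has Lipschitz constant at most $4C_1^2R=1/(8C_1)$.
Hence $f\mapsto S(\cdot)f_\ini+\Gamma(f,f)$ is a contraction of this ball, and its fixed point
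is a solution. Two such solutions $f,g$ satisfy
\begin{equation}\label{eq:local}
\|f-g\|_\XX\le2C_1\|f_\ini-g_\ini\|_s .
\end{equation}
Combining this with Proposition~\ref{prop:decay} and $\|\cdot\|\le\|\cdot\|_s\le\|\cdot\|_1$, we
obtain
\begin{equation}\label{eq:half}
\|f(T_0)-g(T_0)\|_s\le\frac14\|f_\ini-g_\ini\|_s+\frac1{8C_1}\|f-g\|_\XX\le\frac12\|f_\ini-g_\ini\|_s .
\end{equation}

\step{3}{Iteration}
Taking $g=0$ in \eqref{eq:half} shows that Step 2 can be restarted at $T_0$, then at $2T_0$, and
so on. By Step 1, the solutions on the intervals $[nT_0,(n+2)T_0]$ agree where they overlap.
They form a global solution $f\in\CC([0,\infty);X^s)$, which by Step 1 is the only one in the
class of the theorem.

For two global solutions, \eqref{eq:half} gives
$\|f(nT_0)-g(nT_0)\|_s\le2^{-n}\|f_\ini-g_\ini\|_s$. We apply \eqref{eq:local} from time $0$ if
$t\le T_0$, and from time $nT_0$ if $(n+1)T_0\le t\le(n+2)T_0$. As $T_0\ge1$ and $N_t$ increases
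with $t$, this yields
\[
N_{\min(t,1)}\big(f(t)-g(t)\big)\le8C_1e^{-\lambda t}\|f_\ini-g_\ini\|_s\quad\text{for all }t>0,
\qquad\lambda=\frac{\log2}{T_0}.
\]
This proves the Lipschitz bound and, with $g=0$, the estimates \eqref{eq:main1} and
\eqref{eq:main2}. Finally, \eqref{eq:main3} follows from \eqref{eq:dictionary} and
$\|u\|^s\|u\|_Y^{1-s}\le t^{-\frac12(1-s)}N_t(u)$.\qed

\section{Concluding remarks}

\paragraph{Constants}
Compactness is used only to construct the steady state and the linear solutions, so
$\delta^\ev$, $\delta^\od$, $\lambda$, $R$ and $C$ can all be computed. They pass through
Gronwall's lemma, and we do not claim that they are as good as those given by a tuned Lyapunov
functional.

\paragraph{Regularity threshold}
Condition \eqref{eq:s} enters only through the square integrability of $\omega$ in
\eqref{eq:sigma}. The endpoint $s=\frac dq-\frac13$ is not covered by this argument.

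\begin{thebibliography}{99}

\bibitem{ADLT} L.~Addala, J.~Dolbeault, X.~Li and M.~L.~Tayeb.
$L^2$-hypocoercivity and large time asymptotics of the linearized Vlasov-Poisson-Fokker-Planck
system. \emph{J. Stat. Phys.} 184 (2021), article 4.

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack.
Variational methods for the kinetic Fokker-Planck equation. arXiv:1902.04037.

\bibitem{DHHM} H.~Dietert, F.~H\'erau, H.~Hutridurga and C.~Mouhot.
Trajectorial hypocoercivity and application to control theory. arXiv:2210.13893.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser.
Hypocoercivity for linear kinetic equations conserving mass.
\emph{Trans. Amer. Math. Soc.} 367 (2015), 3807--3828.

\bibitem{GH} P.~Gervais and M.~Herda.
Well-posedness and long-time behavior for self-consistent Vlasov-Fokker-Planck equations with
general potentials. arXiv:2408.16468.

\bibitem{GW} A.~Guillin and F.-Y.~Wang.
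Degenerate Fokker-Planck equations: Bismut formula, gradient estimate and Harnack inequality.
\emph{J. Differential Equations} 253 (2012), 20--40. arXiv:1103.2817.

\bibitem{Haraux} A.~Haraux.
Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps.
\emph{Portugal. Math.} 46 (1989), 245--258.

\bibitem{Herau} F.~H\'erau.
Short and long time behavior of the Fokker-Planck equation in a confining potential and
applications. \emph{J. Funct. Anal.} 244 (2007), 95--118.

\bibitem{HN} F.~H\'erau and F.~Nier.
Isotropic hypoellipticity and trend to equilibrium for the Fokker-Planck equation with a
high-degree potential. \emph{Arch. Ration. Mech. Anal.} 171 (2004), 151--218.

\bibitem{HT} F.~H\'erau and L.~Thomann.
On global existence and trend to the equilibrium for the Vlasov-Poisson-Fokker-Planck system
with exterior confining potential. arXiv:1505.01698.

\bibitem{LM} J.-L.~Lions and E.~Magenes.
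\emph{Non-homogeneous boundary value problems and applications}, Vol.~I. Springer, 1972.

\bibitem{Tosh} G.~Toshpulatov.
Well-posedness and trend to equilibrium for the Vlasov-Poisson-Fokker-Planck system with a
confining potential. arXiv:2310.12258.

\bibitem{Villani} C.~Villani.
Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\bibitem{chaos}
Uniform-in-time propagation of chaos for the three-dimensional repulsive
Vlasov--Poisson--Fokker--Planck system. Preprint, arXiv:2612.26355.

\end{thebibliography}
\end{document}
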